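\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{$2$-groupoids and stacky groupoids via edge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhu's correspondence between stacky Lie groupoids and Lie $2$-groupoids modulo $1$-Morita equivalence, including its \'etale and topological versions. The stacky groupoid of a $2$-groupoid is obtained by stackifying edge paths. These compose strictly, so no coherence has to be verified. The other direction needs a chart to which the unit lifts globally, and we obtain one by multiplying local deformations of the unit.
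\end{abstract}

\noindent KEY WORDS \quad stacky groupoids, Kan conditions, nerves, Morita equivalence

\tableofcontents

\section{Introduction}

Higher groupoids enter differential geometry through integration problems. The string Lie $2$-algebra integrates to a simplicial manifold \cite{henriques}, and a Lie algebroid integrates to a groupoid whose arrows form a differentiable stack \cite{tz}. These examples are written in two different languages. In a \emph{Lie $2$-groupoid}, composition is encoded by a manifold of triangles and by horn-filling conditions. In a \emph{stacky Lie (SLie) groupoid} $\cG\rra M$, composition is a map of stacks, associative up to a coherent $2$-morphism. The \'etale SLie groupoids are called \emph{W-groupoids}.

Zhu \cite{zhu} proved that the two languages are equivalent. The result has two parts. The first holds in the category $\cC$ of Banach manifolds or of topological spaces. It involves \emph{good charts}, that is, charts of $\cG$ to which the unit $M\to\cG$ lifts.

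\begin{thm}[{\cite[Theorems 4.1, 4.2, 4.8]{zhu}}]\label{thm:general}
For every $M\in\cC$, the nerve induces a bijection between equivalence classes of stacky groupoids over $M$ that have a good chart and $1$-Morita equivalence classes of $2$-groupoid objects $X$ with $X_0=M$. For manifolds, W-groupoids with a good \'etale chart correspond to $2$-\'etale Lie $2$-groupoids.
\end{thm}

The second part removes the condition on charts.

\begin{thm}[{\cite[Theorem 1.4]{zhu}}]\label{thm:lie}
Let $M$ be a manifold admitting smooth partitions of unity. The nerve induces a bijection between equivalence classes of SLie groupoids (respectively W-groupoids) over $M$ and $1$-Morita equivalence classes of Lie $2$-groupoids (respectively $2$-\'etale Lie $2$-groupoids) over $M$.
\end{thm}

The assumption on $M$ holds for all finite-dimensional paracompact Hausdorff manifolds. It is implicit in \cite[Section 3.1]{zhu}, where good charts are constructed in finite dimensions using Riemannian metrics, locally finite coverings and partitions of unity. Thus Theorem \ref{thm:lie} covers all the cases treated there, and it allows the charts of $\cG$ to be arbitrary Banach manifolds. For a base without partitions of unity we claim only Theorem \ref{thm:general}. In the topological case we show that the condition on charts is always satisfied.

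The proof in \cite{zhu} translates the stacky structure into Hilsum--Skandalis bibundles. It encodes a $2$-groupoid by four ternary multiplications, extracts from them an associator, units and an inverse, and checks their coherence. It finds good charts by gluing germs of manifolds. Two observations remove most of this work.
\begin{itemize}
\item Edges of a $2$-groupoid have no preferred composite, but \emph{edge paths} do. Concatenation is strictly associative and unital, and reversal is an inverse up to a natural homotopy. After stackification, all the algebraic axioms of a stacky groupoid therefore hold automatically.
\item A good chart is a deformation of the unit that moves in every direction. A cut-off function produces a global deformation that does this over a small open set. Such deformations can be \emph{multiplied in $\cG$}, and their product does it everywhere.
\end{itemize}

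The set-theoretic ingredients are classical. The nerve of a bicategory and the verification of its horn conditions go back to Street \cite{street} and Duskin \cite{duskin}, and Duskin proved the correspondence for sets. Our groupoid of paths is a variant of the Whitehead $2$-groupoid of Moerdijk and Svensson \cite{ms}; see also \cite{hkk,noohi}. Arguing on stalks is standard for simplicial sheaves \cite{jardine,henriques}. Our product of deformations is modelled on Gromov's composition of sprays \cite{gromov}, and the cut-off is the one familiar from proofs of transversality. Zhu's correspondence is extended to actions and bibundles by Li \cite{li}. Pridham \cite{pridham} and Nuiten \cite{nuiten} compare higher groupoids with higher stacks in all degrees, up to equivalences that may change $X_0$, whereas here $X_0$ is fixed.

We use none of these comparison theorems. Besides elementary facts about manifolds and stacks, we quote three standard results: coherence for bicategories, the basic properties of stackification, and Milnor's theorem on the realization of a Kan complex. Each is stated where it is used.

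\medskip
\noindent{\bf Notation Chart}\\
$\cG\rra M$: a stacky groupoid, with source $\bs$, target $\bt$ and units $1_x$;\\
$p:P\to\cG$, $o:M\to P$: a good chart and its lift of the unit;\\
$\alpha\circ\beta$, $\alpha\cdot\beta$: composition and product of isomorphisms in $\cG$;\\
$N(\cG,P)$: the nerve;\\
$\Pi K$: the groupoid of edge paths of a simplicial set $K$.

\section{$2$-groupoid objects and their morphisms}

We treat two cases at once. In the \emph{smooth case}, $\cC$ is the category of Banach manifolds and a \emph{cover} is a surjective submersion. In the \emph{topological case}, $\cC$ is the category of spaces and a cover is a map with a section near each point of its target. These are the pretopologies called $\mathcal T''$ in \cite{zhu}.

Sheaves and stacks refer to open coverings, and objects of $\cC$ are viewed as sheaves. Covers have local sections and are stable under composition and base change. They are also \emph{local on the target}: if a map $F\to T$ from a sheaf to an object of $\cC$ is a cover over each member of an open covering of $T$, then $F\in\cC$ and the map is a cover. We argue with points over a test object $T\in\cC$, and ``locally'' means on the members of an open covering of $T$.

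\begin{defi}
A \emph{$2$-groupoid object} is a simplicial object $X$ of $\cC$ whose \emph{horn maps} $X_n\to\hom(\Lambda[n,j],X)$ are covers for $n=1,2$ and isomorphisms for $n\ge3$. In the smooth case it is called a \emph{Lie $2$-groupoid}, and it is \emph{$2$-\'etale} if the horn maps for $n=2$ are \'etale.
\end{defi}

\begin{defi}
A simplicial map $f:Z\to X$ of $2$-groupoid objects is a \emph{$1$-hypercover} if $f_0$ is an isomorphism, $f_1$ is a cover, and
\[
Z_2\longrightarrow \hom(\partial\Delta[2],Z)\times_{\hom(\partial\Delta[2],X)}X_2
\]
is an isomorphism. Two $2$-groupoid objects $X,Y$ are \emph{$1$-Morita equivalent} if there are $1$-hypercovers $X\leftarrow Z\to Y$.
\end{defi}

All our constructions can be transported along an isomorphism of bases. We therefore fix the base $M$ and take every $f_0$ to be its identity. The next lemma is the usual collapsing argument \cite[Lemma 2.4]{henriques}.

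\begin{lemma}\label{lemma:horn}
\begin{enumerate}
\item Let $X$ be a simplicial sheaf with $X_0\in\cC$. Suppose that its horn maps are isomorphisms for $n\ge3$, and that for $n=1,2$ their base changes to objects of $\cC$ are covers. Then $X$ is a $2$-groupoid object.
\item A map of $2$-groupoid objects that is an isomorphism in degrees $\le2$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Build $\Lambda[n,j]$ from the vertex $j$ by attaching the proper faces of $\Delta[n]$ containing $j$, in order of increasing dimension. Each is attached along its horn at $j$. Hence $\hom(\Lambda[n,j],X)\to X_0$ is a composite of base changes of horn maps. So $\hom(\Lambda[n,j],X)$ lies in $\cC$, and then so does $X_n$. Statement 2 follows by induction on $n$, because $\hom(\Lambda[n,j],X)$ involves only the $X_k$ with $k<n$.
\end{proof}

\section{Stacky groupoids}

A \emph{chart} of a stack $\cG$ is a map $p:P\to\cG$, with $P\in\cC$, whose base change along every $T\to\cG$ is a cover. It is \emph{\'etale} if these base changes are \'etale. Every object of $\cG$ is locally isomorphic to some $p(a)$, so $\cG$ is the stack presented by the groupoid $P\times_\cG P\rra P$. We usually write $a$ for $p(a)$.

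\begin{defi}[{\cite[Definition 3.4]{zhu}}]
A \emph{stacky groupoid} over $M\in\cC$ is a stack $\cG$ that has a chart, together with:
\begin{enumerate}
\item maps $\bs,\bt:\cG\to M$ whose composites with one (equivalently, every) chart are covers;
\item a multiplication $\cG\times_{\bs,M,\bt}\cG\to\cG$ with $\bt(gh)=\bt(g)$ and $\bs(gh)=\bs(h)$, and a unit $x\mapsto1_x$, which is a section of $\bs$ and $\bt$;
\item $2$-morphisms $(gh)k\cong g(hk)$ and $1_{\bt(g)}g\cong g\cong g1_{\bs(g)}$, the \emph{associator} and \emph{unitors}, satisfying the pentagon and triangle identities;
\item a self-equivalence $g\mapsto g^{-1}$ with $2$-morphisms $gg^{-1}\cong1_{\bt(g)}$ and $g^{-1}g\cong1_{\bs(g)}$.
\end{enumerate}
In the smooth case it is called an \emph{SLie groupoid}. It is a \emph{W-groupoid} if it has an \'etale chart and its unit is an immersion.

An \emph{equivalence} $\cG\to\cG'$ is an equivalence of stacks $\Phi$ commuting with $\bs$ and $\bt$, with $2$-morphisms $\mu:\Phi(g)\Phi(h)\to\Phi(gh)$ and $1_x\to\Phi(1_x)$ that satisfy the associativity and unit axioms of a monoidal functor. This is the notion of isomorphism in \cite[Lemma 4.10]{zhu}.
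\end{defi}

Each $\cG(T)\rra M(T)$ is a bicategory. The coherence theorem \cite{mp} says that any two isomorphisms between the same formal products, built from associators and unitors, are equal. It implies the remaining unit conditions listed in \cite{zhu}, and it lets us omit associators and unitors from formulas. By item 4, multiplication by a fixed object on either side is an equivalence, so we have
\begin{equation}\label{eq:cancel}
\alpha\mapsto g\cdot\alpha\quad\text{and}\quad\alpha\mapsto\alpha\cdot g\quad\text{are bijections between $\Isom$-sets.}
\end{equation}

\subsection{Good charts}

A \emph{good chart} is a chart $p:P\to\cG$ with a map $o:M\to P$ and a $2$-morphism $p(o(x))\cong1_x$. We use this $2$-morphism to regard $o(x)$ as the unit. A \emph{refinement} of $P$ is a cover $Q\to P$ with a lift of $o$ to $Q$; it is again a good chart. Two good charts $P,P'$ have the common refinement $P\times_\cG P'$, with the lift given by $po\cong1\cong p'o'$. It is \'etale if $P$ and $P'$ are.

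\begin{prop}\label{prop:good}
In the topological case every stacky groupoid has a good chart. If $M$ is a manifold admitting smooth partitions of unity, then every SLie groupoid over $M$ has a good chart, and every W-groupoid over $M$ has a good \'etale chart.
\end{prop}
\begin{proof}
Let $p:P\to\cG$ be any chart. In the topological case $P\sqcup M\to\cG$ is a good chart. Indeed, a map $T\to\cG$ locally factors through $P$, so the base change along it is locally a fibre product of spaces, and the summand $P$ provides local sections.

In the smooth case, a map $F:U\to\cG$ from a manifold is a \emph{submersion at $u$} if $U\times_\cG P\to P$ is a submersion at the points over $u$. By equivariance it is enough to test one such point. Hence this is an open condition on $u$, and if a composite $F\circ j$ is a submersion at $u'$, then $F$ is one at $j(u')$. If $F$ is a submersion everywhere, then $P\sqcup U$ is a chart. As in \cite{zhu}, it therefore suffices to find a submersion $U\to\cG$ through which the unit factors.

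\smallskip\noindent\emph{Deforming the unit.}
The unit lifts locally to sections of the submersion $\bt p$. Straightening these sections gives an open covering $(V_i)_{i\in I}$ of $M$, Banach spaces $E_i$ with open unit balls $B_i$, and submersions
\[
\phi_i:V_i\times B_i\to\cG,\qquad \bt\phi_i(x,v)=x,\qquad \phi_i(x,0)\cong1_x .
\]
Choose a partition of unity $(\rho_i)$ with locally finite supports $S_i\subset V_i$. Since $\cG$ is a stack, the formulas
\[
f_i(x,v)=\begin{cases}\phi_i(x,\rho_i(x)v)&x\in V_i,\\ 1_x&x\notin S_i\end{cases}
\]
glue along $\phi_i(x,0)\cong1_x$ to a map $f_i:M\times B_i\to\cG$ with $\bt f_i(x,v)=x$. It is a submersion where $\rho_i(x)>0$. It is isomorphic to the unit on $M\times0$ and on $(M\setminus S_i)\times B_i$, by isomorphisms that agree on the intersection.

\smallskip\noindent\emph{Multiplying the deformations.}
Order $I$ totally, and let $B$ be the open unit ball of the $\ell^\infty$-sum $E$ of the $E_i$. For a finite set $J=\{i_1<\dots<i_k\}\subset I$ define $F_J:M\times B\to\cG$ by
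\[
F_J(x,v)=f_{i_1}(x_0,v_{i_1})\,f_{i_2}(x_1,v_{i_2})\cdots f_{i_k}(x_{k-1},v_{i_k}),
\]
where $x_0=x$ and $x_r=\bs f_{i_r}(x_{r-1},v_{i_r})$. If $I$ is finite, put $U=M\times B$ and $F=F_I$.

In general, cover $M$ by open sets $W$ for which $J(W)=\{i:S_i\cap W\ne\emptyset\}$ is finite. Let $U_W$ be the open neighbourhood of $W\times0$ on which the points $x_0,\dots,x_k$ of $F_{J(W)}$ all lie in $W$. On $U_W$, the extra factors of $F_J$ for a finite $J\supset J(W)$ are units, and deleting them gives $F_J\cong F_{J(W)}$. By coherence the order of deletion does not matter. So the isomorphisms
\[
F_{J(W)}\cong F_{J(W)\cup J(W')}\cong F_{J(W')}\quad\text{on } U_W\cap U_{W'}
\]
satisfy the cocycle condition, and define a map $F:U=\bigcup U_W\to\cG$.

Deleting units in the same way shows that $F(x,0)\cong1_x$ on all of $M$, and that near $(x,0)$ the restriction of $F$ to $M\times B_i$ is isomorphic to $f_i$. Choosing $i$ with $\rho_i(x)>0$, we see that $F$ is a submersion at $(x,0)$. After shrinking $U$ around $M\times0$, it is a submersion everywhere.

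\smallskip\noindent\emph{The \'etale case.}
Let $P$ be \'etale. The local lifts of $F$ to $P$ are submersions, and any two differ locally by a local diffeomorphism of $P$. The kernels of their derivatives thus form a locally split subbundle $K\subset TU$. Since $\bt F(x,v)=x$, the restriction $K|_{M\times0}$ lies in the trivial bundle $M\times E$. Average local projections of $M\times E$ onto $K|_{M\times0}$ by a partition of unity. The result is a global projection, whose kernel $A$ is a complementary subbundle. By the inverse function theorem, $F|_{A\cap U}$ is \'etale on a neighbourhood $U'$ of the zero section. Then $P\sqcup U'$ is a good \'etale chart.
\end{proof}

\begin{remark}
If $M$ and $P$ have finite dimension, the good chart can be taken finite-dimensional too. Every open covering of $M$ is refined by a union of $\dim M+1$ families of pairwise disjoint open sets \cite[\S2]{munkres}. Merging each family into one $V_i$ makes $I$ finite and $E$ finite-dimensional.
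\end{remark}

\section{The correspondence}

\subsection{From stacky groupoids to $2$-groupoids}

Let $P$ be a good chart of a stacky groupoid $\cG\rra M$. The \emph{nerve} $N=N(\cG,P)$ is the following simplicial sheaf. An $n$-simplex over $T$ consists of
\begin{itemize}
\item points $x_i\in M(T)$, for $0\le i\le n$;
\item points $g_{ij}\in P(T)$ with target $x_i$ and source $x_j$, for $i\le j$;
\item isomorphisms $\alpha_{ijk}:g_{ij}g_{jk}\to g_{ik}$ in $\cG(T)$, for $i\le j\le k$.
\end{itemize}
We require that $g_{ii}=o(x_i)$, that $\alpha_{iij}$ and $\alpha_{ijj}$ be the unitors, and that
\begin{equation}\label{eq:tet}
\alpha_{ikl}\circ(\alpha_{ijk}\cdot g_{kl})=\alpha_{ijl}\circ(g_{ij}\cdot\alpha_{jkl})\qquad(i\le j\le k\le l).
\end{equation}
Monotone maps act by reindexing. If two indices coincide, \eqref{eq:tet} holds by coherence and the naturality of the unitors. So only strictly increasing indices carry data or conditions, and
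\[
N_0=M,\qquad N_1=P,\qquad N_2=(P\times_MP)\times_\cG P .
\]

\begin{thm}\label{thm:nerve}
The nerve $N(\cG,P)$ is a $2$-groupoid object. It is $2$-\'etale if $P$ is an \'etale chart.
\end{thm}
\begin{proof}
We check the hypotheses of Lemma \ref{lemma:horn}(1).

For $n=1$ the horn maps are the covers $\bs p$ and $\bt p$.

For $n=2$, \eqref{eq:cancel} identifies a filler of a horn $\Lambda[2,j]$ with a point of $P$ together with an isomorphism to $g_{01}^{-1}g_{02}$, $g_{01}g_{12}$ or $g_{02}g_{12}^{-1}$, for $j=0,1,2$ respectively. So the horn maps are base changes of $p$. This also gives the \'etale statement.

For $n=3$ a horn contains all edges and three of the four $\alpha$'s. By \eqref{eq:cancel}, equation \eqref{eq:tet} has a unique solution for the fourth.

For $n=4$ a horn contains all the data and four of the five equations \eqref{eq:tet}. The eight products $g_{0i_1}g_{i_1i_2}\cdots g_{i_r4}$, for $\{i_1<\dots<i_r\}\subset\{1,2,3\}$, are the vertices of a cube whose edges delete one index by means of an $\alpha$. The face spanned by $\alpha_{012}$ and $\alpha_{234}$ commutes because multiplication is a functor. The other five faces are the five equations, two of them multiplied by $g_{01}$ or $g_{34}$. In a cube of isomorphisms, any five commuting faces force the sixth to commute. By \eqref{eq:cancel} the missing equation follows.

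For $n\ge5$ a horn contains all the data and all the equations.
\end{proof}

\subsection{From $2$-groupoids to stacky groupoids}

\begin{thm}\label{thm:paths}
For every $2$-groupoid object $X$ there is a stacky groupoid $\cG\rra X_0$ with good chart $X_1$ such that $X\cong N(\cG,X_1)$. If $X$ is $2$-\'etale, this chart is \'etale and $\cG$ is a W-groupoid.
\end{thm}

\paragraph{Edge paths in a simplicial set}
Let $K$ be a simplicial set. An \emph{edge path} is a finite string of edges, each traversed forwards or backwards, with matching endpoints. There is an empty path $\emptyset_x$ at each vertex $x$. We regard a string of length $n$ as a Moore path $[0,n]\to|K|$, and call its initial and final vertices $\bt$ and $\bs$.

Let $\Pi K$ be the groupoid whose objects are the edge paths, and whose morphisms are homotopy classes of homotopies of Moore paths with fixed endpoints. Concatenation is a strictly associative and unital functor $\Pi K\times_{K_0}\Pi K\to\Pi K$. Reversal $w\mapsto\bar w$ is an involution of $\Pi K$. Retracting $w\bar w$ and $\bar ww$ along themselves gives natural isomorphisms to the empty paths. All of this is functorial in $K$. We need two further properties.
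\begin{enumerate}
\item[(a)] $\Pi$ commutes with filtered colimits. Indeed, paths, homotopies and homotopies between homotopies are compact, so they lie in finite subcomplexes, and finite simplicial sets are finitely presentable.
\item[(b)] In $\Pi\Delta[n]$ there is exactly one morphism between any two paths with the same endpoints, because $|\Delta[n]|$ is convex.
\end{enumerate}
By (b) and functoriality, a vertex $x$ defines an isomorphism $s_0x\cong\emptyset_x$, and a triangle $\tau\in K_2$ defines an isomorphism $[\tau]:(d_2\tau)(d_0\tau)\to d_1\tau$. Again by (b), degenerate triangles give the unitors for the unit $s_0x$, and the faces of any $3$-simplex satisfy \eqref{eq:tet}.

Milnor's theorem says that $K\to\operatorname{Sing}|K|$ is a weak equivalence \cite{milnor}, \cite[Section I.11]{gj}. A Kan complex $K$ is therefore a strong deformation retract of $\operatorname{Sing}|K|$, which gives the form we use:
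\begin{quote}
If $K$ is Kan and $A\subset B$ are simplicial sets, then every continuous map $|B|\to|K|$ that is simplicial on $|A|$ is homotopic relative to $|A|$ to a simplicial map.
\end{quote}

\begin{lemma}\label{lemma:set}
Let $K$ be a Kan complex in which horns of dimension $3$ have unique fillers.
\begin{enumerate}
\item Every edge path is isomorphic in $\Pi K$ to a single edge.
\item For edges $a,b,c$ forming a map $\partial\Delta[2]\to K$, the assignment $\tau\mapsto[\tau]$ is a bijection from the triangles with this boundary to $\Isom(ab,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 is Milnor's theorem for $\partial\Delta[1]\subset\Delta[1]$.

The set $\Isom(ab,c)$ consists of the extensions of the given boundary map to $|\Delta[2]|$, up to homotopy relative to the boundary, and $[\tau]$ is the class of $|\tau|$. Surjectivity is thus Milnor's theorem for $\partial\Delta[2]\subset\Delta[2]$.

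Suppose $[\tau]=[\tau']$. In the boundary of the degenerate $3$-simplex $s_0\tau$, replace the $0$-th face $\tau$ by $\tau'$. The resulting map $|\partial\Delta[3]|\to|K|$ is homotopic to the boundary of $s_0\tau$, so it extends to $|\Delta[3]|$. By Milnor's theorem it is the boundary of a $3$-simplex $\sigma$. Now $\sigma$ and $s_0\tau$ fill the same horn $\Lambda[3,0]$. Hence they are equal, and $\tau'=d_0\sigma=\tau$.
\end{proof}

\paragraph{The stack of edge paths}
Every presheaf of groupoids has a stackification. This operation is a $2$-functor that fixes stacks and preserves fibre products. Every object of the stackification comes locally from the presheaf, and the $\Isom$-sheaves are the sheafifications of the original $\Isom$-presheaves \cite[Chapter ``Stacks'']{stacks}.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Put $M=X_0$, and let $\cG$ be the stackification of
\[
T\longmapsto\Pi\big(X(T)\big),
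\]
where $X(T)$ is the discrete simplicial set of maps $T\to X_\bullet$. Since stackification preserves fibre products over $M$, the stack $\cG$ inherits source, target, multiplication, unit and inverse, with all their $2$-morphisms. The pentagon and triangle identities hold because they hold strictly before stackification. Let $p:X_1\to\cG$ send an edge to the path of length one.

For a point $z\in T$ consider the stalk $X_z=\colim_{U\ni z}X(U)$, taken over the open neighbourhoods of $z$. Covers have local sections, and filtered colimits commute with finite limits, so $X_z$ satisfies the hypotheses of Lemma \ref{lemma:set}. By (a), the germs at $z$ of isomorphisms in $\cG$ between edge paths are the isomorphisms in $\Pi X_z$. The lemma therefore shows that every object of $\cG$ is locally isomorphic to some $p(a)$, and that
\begin{equation}\label{eq:x2}
X_2\longrightarrow(X_1\times_MX_1)\times_\cG X_1,\qquad\tau\mapsto(d_2\tau,d_0\tau,d_1\tau,[\tau])
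\end{equation}
is an isomorphism of sheaves.

Let $a\in X_1(T)$ have source $x$. Since $p(a)\cong p(a)\,p(s_0x)$, the isomorphism \eqref{eq:x2} identifies the base change of $p$ along $p(a)$ with the base change of the horn map $X_2\to X_1\times_MX_1$ along $(a,s_0x)$. This is a cover. Covers are local on the target, so $p$ is a chart. The maps $\bs p$ and $\bt p$ are the face maps of $X_1$, hence covers. Thus $\cG$ is a stacky groupoid, and $o=s_0$ makes $p$ a good chart.

If $X$ is $2$-\'etale, the same base change shows that $p$ is \'etale. The unit is then an immersion, since it lifts to the section $s_0$ of a submersion.

Finally, send an $n$-simplex of $X$ to its vertices, its edges and the classes $[\tau]$ of its triangles. By the consequences of (b) noted above, this is a simplicial map $X\to N(\cG,X_1)$. It is the identity in degrees $0$ and $1$, and it is \eqref{eq:x2} in degree $2$. By Theorem \ref{thm:nerve} and Lemma \ref{lemma:horn}(2) it is an isomorphism.
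\end{proof}

\subsection{The bijection}

Two lemmas remain. The first identifies $1$-hypercovers with changes of chart, and the second recovers $\cG$ from its nerve.

\begin{lemma}\label{lemma:refine}
A refinement $Q\to P$ of good charts induces a $1$-hypercover $N(\cG,Q)\to N(\cG,P)$. Conversely, if $f:Z\to N(\cG,P)$ is a $1$-hypercover, then $Z_1$ refines $P$ and $Z\cong N(\cG,Z_1)$.
\end{lemma}
\begin{proof}
A simplex of $N(\cG,Q)$ is a simplex of $N(\cG,P)$ with compatible lifts of its edges to $Q$. In degree $2$ this is the $1$-hypercover condition.

Conversely, $f_1$ is a cover with $f_1s_0=o$, so it is a refinement. Remembering the edges of each simplex lifts $f$ to a map $Z\to N(\cG,Z_1)$. This map is the identity in degrees $0$ and $1$, and an isomorphism in degree $2$ by the $1$-hypercover condition. Apply Lemma \ref{lemma:horn}(2).
\end{proof}

\begin{lemma}\label{lemma:recover}
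If $N(\cG,P)\cong N(\cG',P')$ over $M$, then $\cG$ and $\cG'$ are equivalent.
\end{lemma}
\begin{proof}
Identify the two nerves, so that $P=P'$ and $o=o'$. For $a,b,c\in P(T)$, the identification of triangles is a bijection
\[
\Isom_\cG(ab,c)\longrightarrow\Isom_{\cG'}(ab,c),\qquad\alpha\mapsto\alpha',
\]
compatible with pull-back in $T$. It preserves unitors, which are the degenerate triangles, and solutions of \eqref{eq:tet}, which are the $3$-simplices. Taking $b$ to be a unit gives bijections $u\mapsto u'$ from $\Isom_\cG(a,c)$ to $\Isom_{\cG'}(a,c)$, and these preserve identities.

When $g_{23}$ is a unit, \eqref{eq:tet} takes the form $w\circ\beta=\gamma\circ(a\cdot v)$, with $\beta,\gamma$ triangles and $v,w$ isomorphisms between points of $P$. When $g_{12}$ is a unit and $\alpha_{123}$ is the unitor, it takes the form $\alpha\circ(u\cdot b)=\gamma$. Both kinds of equation are preserved. Setting $v$ or $w$ equal to the identity in the first, and combining with the second, we get
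\begin{equation}\label{eq:nat}
\big(w\circ\alpha\circ(u\cdot v)\big)'=w'\circ\alpha'\circ(u'\cdot v')
\end{equation}
for every triangle $\alpha:ab\to c$ and all $u:a_1\to a$, $v:b_1\to b$, $w:c\to c_1$ between points of $P$.

In particular $(w\circ u)'=w'\circ u'$. So $u\mapsto u'$ is an isomorphism between the groupoids $P\times_\cG P\rra P$ and $P\times_{\cG'}P\rra P$. It induces an equivalence of stacks $\Phi:\cG\to\cG'$ commuting with $\bs$ and $\bt$, together with an identification $\Phi p\cong p'$ under which $\Phi(u)=u'$. This identification also gives $1_x\cong\Phi(1_x)$.

For composable $a,b\in P(T)$, choose locally a triangle $\alpha:ab\to c$ and put
\[
\mu_{a,b}=\Phi(\alpha)^{-1}\circ\alpha':\ \Phi(a)\Phi(b)\longrightarrow\Phi(ab).
\]
Any two choices differ by some $w$, so by \eqref{eq:nat} they give the same $\mu_{a,b}$, and the local definitions glue. By \eqref{eq:nat} again, $\mu_{a,b}$ is natural in $a$ and $b$. Every composable pair in $\cG$ is locally isomorphic to one from $P$, so $\mu$ extends uniquely to a $2$-morphism on $\cG\times_M\cG$.

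It suffices to check the axioms locally and on points of $P$. By construction $\alpha'=\Phi(\alpha)\circ\mu$ for every triangle $\alpha$. For the degenerate triangles these are the unit axioms. Any composable $a,b,c$ are locally the edges $g_{01},g_{12},g_{23}$ of a $3$-simplex, obtained by filling horns. Substitute $\alpha'=\Phi(\alpha)\circ\mu$ into \eqref{eq:tet} for $\cG'$ and use the naturality of $\mu$. The result is
\begin{multline*}
\Phi\big(\alpha_{023}\circ(\alpha_{012}\cdot c)\big)\circ\mu_{ab,c}\circ(\mu_{a,b}\cdot\Phi c)\\
=\Phi\big(\alpha_{013}\circ(a\cdot\alpha_{123})\big)\circ\mu_{a,bc}\circ(\Phi a\cdot\mu_{b,c}).
\end{multline*}
The leftmost factors agree by \eqref{eq:tet} for $\cG$. Cancelling them leaves the associativity axiom.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:lie}]
Let $\cG$ and $\cG'$ have good charts $P$ and $P'$. An equivalence $\Phi:\cG\to\cG'$ makes $P$ a good chart of $\cG'$, and $\alpha\mapsto\Phi(\alpha)\circ\mu$ is an isomorphism $N(\cG,P)\cong N(\cG',P)$. The good charts $P$ and $P'$ of $\cG'$ have a common refinement. By Lemma \ref{lemma:refine}, $N(\cG,P)$ and $N(\cG',P')$ are therefore $1$-Morita equivalent.

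Conversely, given $1$-hypercovers $N(\cG,P)\leftarrow Z\to N(\cG',P')$, Lemma \ref{lemma:refine} yields $N(\cG,Z_1)\cong Z\cong N(\cG',Z_1)$. Then $\cG$ and $\cG'$ are equivalent by Lemma \ref{lemma:recover}.

So the nerve is well defined and injective on classes, and it is surjective by Theorem \ref{thm:paths}. By Theorems \ref{thm:nerve} and \ref{thm:paths}, W-groupoids with good \'etale charts correspond to $2$-\'etale Lie $2$-groupoids. In that case the common refinement is \'etale, so the middle term $Z$ may also be taken $2$-\'etale. This proves Theorem \ref{thm:general}. Combined with Proposition \ref{prop:good}, it gives Theorem \ref{thm:lie}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{duskin} J.~Duskin, Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories, \emph{Theory Appl. Categ.} 9 (2002), 198--308.
\bibitem{gj} P.~Goerss and J.~F.~Jardine, \emph{Simplicial Homotopy Theory}, Progress in Mathematics 174, Birkh\"auser, 1999.
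\bibitem{gromov} M.~Gromov, Oka's principle for holomorphic sections of elliptic bundles, \emph{J. Amer. Math. Soc.} 2 (1989), 851--897.
\bibitem{hkk} K.~A.~Hardie, K.~H.~Kamps and R.~W.~Kieboom, A homotopy bigroupoid of a topological space, \emph{Appl. Categ. Structures} 9 (2001), 311--327.
\bibitem{henriques} A.~Henriques, Integrating $L_\infty$-algebras, \emph{Compos. Math.} 144 (2008), 1017--1045.
\bibitem{jardine} J.~F.~Jardine, Simplicial objects in a Grothendieck topos, \emph{Contemp. Math.} 55 (1986), 193--239.
\bibitem{li} D.~Li, \emph{Higher Groupoid Actions, Bibundles, and Differentiation}, Ph.D. thesis, G\"ottingen, 2014; arXiv:1512.04209.
\bibitem{mp} S.~Mac~Lane and R.~Par\'e, Coherence for bicategories and indexed categories, \emph{J. Pure Appl. Algebra} 37 (1985), 59--80.
\bibitem{milnor} J.~Milnor, The geometric realization of a semi-simplicial complex, \emph{Ann. of Math.} 65 (1957), 357--362.
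\bibitem{ms} I.~Moerdijk and J.-A.~Svensson, Algebraic classification of equivariant homotopy $2$-types, I, \emph{J. Pure Appl. Algebra} 89 (1993), 187--216.
\bibitem{munkres} J.~Munkres, \emph{Elementary Differential Topology}, Annals of Mathematics Studies 54, Princeton University Press, 1966.
\bibitem{noohi} B.~Noohi, Notes on $2$-groupoids, $2$-groups and crossed modules, arXiv:math/0512106.
\bibitem{nuiten} J.~Nuiten, Higher stacks as a category of fractions, preprint.
\bibitem{pridham} J.~P.~Pridham, Presenting higher stacks as simplicial schemes, \emph{Adv. Math.} 238 (2013), 184--245.
\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}, stacks.math.columbia.edu.
\bibitem{street} R.~Street, The algebra of oriented simplexes, \emph{J. Pure Appl. Algebra} 49 (1987), 283--335.
\bibitem{tz} H.-H.~Tseng and C.~Zhu, Integrating Lie algebroids via stacks, \emph{Compos. Math.} 142 (2006), 251--270.
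\bibitem{zhu} C.~Zhu, $n$-groupoids and stacky groupoids, \emph{Int. Math. Res. Not.} 2009, no.~21, 4087--4141. Numbering refers to arXiv:0801.2057.
\end{thebibliography}

\end{document}
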